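\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\zero}{{\mathbf 0}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\hi}{{\hat\imath}}
\newcommand{\hj}{{\hat\jmath}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

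\begin{document}
\title{Magic extensions for linearly dependent directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Host's magic extension turns the box factor of commuting transformations
into a join of invariant $\sigma$-algebras, but it destroys the relations
between the transformations. We keep the relations. Every $\Z^2$-system has
a $\Z^2$-extension in which the box factor of any $s$ pairwise non-parallel
directions is the join of their invariant $\sigma$-algebras and of the
Host--Kra factor of order $s-1$. The same holds for hyperplanes of $\Z^d$.
The case $s=3$ solves a problem of Kuca. As a consequence, Austin's
description of characteristic factors for triple averages in the plane
extends to averages of any length.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation and context}
To commuting measure preserving transformations $T_1,\dots,T_s$,
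Host~\cite{H} attached a seminorm and a $\sigma$-algebra
$\CZ_{T_1,\dots,T_s}$, now called the box seminorm and the box factor. They
control multiple ergodic averages. Write $\CI(T)$ for the $\sigma$-algebra
of $T$-invariant sets.

\begin{theorem*}[Host]
Every system $(X,\mu,T_1,\dots,T_s)$ has an extension in which
$\CZ_{T_1,\dots,T_s}=\CI(T_1)\vee\dots\vee\CI(T_s)$.
\end{theorem*}

Such an extension is called \emph{magic}. It is an extension of
$\Z^s$-actions, so a relation such as $T_3=T_1T_2$ is lost on the way. In
general this cannot be avoided. If all the $T_i$ equal one ergodic
transformation, the box factor is an inverse limit of $(s-1)$-step
nilsystems~\cite{HK}, while the invariant $\sigma$-algebras are trivial. One
expects that invariant $\sigma$-algebras and nilsystems together account for
box factors when the relations are kept. A conjecture in this direction
appears in~\cite[Chapter~6]{A3}.

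Two earlier results are close to ours. Austin~\cite[Theorem~1.1]{A2} studied
averages along three directions of $\Z^2$ in general position. He built an
extension in which they have characteristic factors generated by invariant
sets and two-step pro-nilsystems. Leng~\cite{Le} obtained structured
extensions for the box factors given by the coordinate directions of $\Z^d$
followed by copies of the whole group; see~\cite{Mi} for an earlier analogue
over finite fields. For dependent directions, the recent survey of
Kuca~\cite[Problem~52]{K} asks for a structure theorem already for
$\CZ_{T_1,T_2,T_1T_2}$, possibly in an extension.

We answer this question, and the corresponding one for any number of
pairwise non-parallel directions in the plane.

\subsection{The results}
Let $\Gamma=\Z^d$. The box factor $\CZ_\bH$ is defined for every finite
family $\bH=(H_1,\dots,H_s)$ of subgroups of $\Gamma$
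(Section~\ref{sec:box}). For $k+1$ copies of $\Gamma$ it is the Host--Kra
factor $\CZ_k$, which in an ergodic system is an inverse limit of $k$-step
nilsystems.

\begin{definition}
The family $\bH$ is \emph{admissible} if every $H_j$ has rank at least $d-1$
and $H_i+H_j$ has finite index in $\Gamma$ whenever $i\neq j$. For a
$\Gamma$-system $X$ we put
$$
 \CW_\bH(X)=\CI(H_1)\vee\dots\vee\CI(H_s)\vee\CZ_{s-1}\ .
$$
\end{definition}

\begin{theorem}\label{th:main}
Every ergodic $\Z^d$-system has an ergodic $\Z^d$-extension in which
$\CZ_\bH=\CW_\bH$ for every admissible family $\bH$.
\end{theorem}

Pairwise non-parallel vectors of $\Z^2$ generate an admissible family. For
example, in the extension we have
$$
 \CZ_{T_1,T_2,T_1T_2}=\CI(T_1)\vee\CI(T_2)\vee\CI(T_1T_2)\vee\CZ_2\ .
$$
Ergodicity can be dropped, and transformations subject to no relation can be
added.

\begin{theorem}\label{th:general}
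Let $r\geq0$ and let $R_1,\dots,R_r$ be the generators of the second factor
of $\Z^d\times\Z^r$. Every $(\Z^d\times\Z^r)$-system has an extension in
which, for every admissible family $\bH$ in $\Z^d$,
$$
 \CZ_{\bH,R_1,\dots,R_r}=\CW_\bH\vee\CI(R_1)\vee\dots\vee\CI(R_r)\ .
$$
Here $\CW_\bH$ refers to the action of $\Z^d$.
\end{theorem}

The theorem of Host quoted above is the case $d=s=1$, $H_1=\Z$.
By~\cite[Proposition~1]{H}, the averages below tend to $0$ when $f_i$ has
zero box seminorm in the directions $p_i-p_j$, $j\neq i$. This gives the
following corollary, of which Austin's theorem is the case $k=3$.

\begin{corollary}
Every $\Z^2$-system has a $\Z^2$-extension with the following property. Let
$p_0=0,p_1,\dots,p_k$ be distinct points of $\Z^2$, no three on a line. Then
the $L^2$-limit of
$$
 \frac1N\sum_{n=0}^{N-1}T^{np_1}f_1\cdots T^{np_k}f_k
$$
is unchanged when each bounded function $f_i$ is replaced by its conditional
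expectation on
$\CZ_{k-1}\vee\bigvee_{0\leq j\leq k,\,j\neq i}\CI(T^{p_i-p_j})$.
\end{corollary}

Our extension is an inverse limit, whereas Host's is a finite Cartesian
power. We do not treat repeated directions, as in $\CZ_{T_1,T_1,T_2,T_2}$,
or arbitrary families of subgroups in higher rank.

\subsection{Contents}\label{subsec:contents}
We prove the following property of an admissible family by induction on $s$.
\begin{itemize}
\item[$(\mathrm P_\bH)$] Every ergodic system $X$ has an ergodic extension
$X'$ such that $\CZ_\bH(X)\subset\CW_\bH(X')$.
\end{itemize}
It is obvious if $s=1$ or if some $H_j$ is trivial, and we exclude these
cases. Enlarging $H_j$ by a finite index does not change $\CZ_\bH$ and can
only decrease $\CW_\bH$. So \emph{in the four propositions below we assume
that each $\Gamma/H_j$ is trivial or infinite cyclic}. In the second case we
fix $\gamma_j$ with $\Gamma=H_j\oplus\Z\gamma_j$.

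A \emph{cocycle} on a system $Y$ is a family of measurable maps
$\sigma_\gamma\colon Y\to\T=\R/\Z$ with
$\sigma_{\gamma+\gamma'}=\sigma_\gamma+\sigma_{\gamma'}\circ T^\gamma$. The
\emph{coboundary} $\partial g$ is given by
$\partial_\gamma g=g\circ T^\gamma-g$. If $H_j\neq\Gamma$ and $\beta$ is
$H_j$-invariant, $[\beta]_j$ is the cocycle equal to $0$ on $H_j$ and to
$\beta$ at $\gamma_j$. Sums of such cocycles are called \emph{degenerate}.
In Section~\ref{sec:box} we define cocycles \emph{of type $\bH$}, which
generalize the cocycles of type $k$ of~\cite{HK}, and prove:

\begin{proposition}\label{prop:abelian}
Assume $(\mathrm P)$ for the subfamilies of $\bH$ of length $s-1$, and let
$X$ be ergodic. There are an ergodic extension $X'$ and countably many maps
$f\colon X'\to\T$ such that each $\partial f$ is a cocycle of type $\bH$ on
the factor $\CW_\bH(X')$, and $\CZ_\bH(X)$ is contained in the
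$\sigma$-algebra generated by this factor and these maps.
\end{proposition}

Section~\ref{sec:rigid} contains a rigidity result, which is used in the
proofs of the next two propositions.

\begin{proposition}\label{prop:descent}
Let $W$ be an ergodic system generated by $\CW_\bH(W)$. Up to a coboundary
and a degenerate cocycle, every cocycle of type $\bH$ on $W$ is lifted from
a cocycle of type $(\bH,\Gamma,\dots,\Gamma)$ on a factor which is a
nilsystem.
\end{proposition}

A \emph{generalized polynomial} is a function built from real polynomials by
sums, products and integer parts. We call a sequence $\Gamma\to\T$
\emph{elementary} if it has the form $P+b_1+\dots+b_s$, where $P$ is a
generalized polynomial modulo $1$ and $b_j$ is constant on the cosets of
$H_j$.

\begin{proposition}\label{prop:nil}
Let $\sigma$ be a cocycle of type $\bH$ on an ergodic nilsystem $Y$. There
is a measurable $w\colon Y\to\T$ such that $n\mapsto\sigma_n(y)-w(T^ny)$ is
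elementary for almost every $y$.
\end{proposition}

This produces nilsystems of uncontrolled step. The last proposition lowers
the step to $s-1$.

\begin{proposition}\label{prop:step}
Every ergodic nilsystem $Y$ has an ergodic extension $Y'$ with
$\CZ_\bH(Y)\subset\CW_\bH(Y')$.
\end{proposition}

These are proved in Sections~\ref{sec:descent}--\ref{sec:step}, and
Theorem~\ref{th:general} is deduced in Section~\ref{sec:general}. Several
ideas are borrowed. The passage to group extensions comes from~\cite{FW}.
The commutator argument for Proposition~\ref{prop:abelian} and the descent
through structure groups are modelled on~\cite{HK}. Austin brought
measurable group cohomology to these questions~\cite{A2}. For group
rotations he also studied the functional equations of
Section~\ref{sec:rigid}, their stability, and their piecewise polynomial
solutions~\cite{A4}.

\begin{proof}[Proof of Theorem~\ref{th:main} from the four propositions]
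Countably many ergodic extensions of a system, or of its factors, fit into
one ergodic extension: take an ergodic component of their relative product.
We use this freely.

Suppose that $(\mathrm P)$ holds for countably many families. Build a tower
of extensions in which each family is treated infinitely often. By (B3) and
(B4) below, $\CZ_\bH=\CW_\bH$ in the inverse limit for all these families.
So it is enough to carry out the induction step for $(\mathrm P_\bH)$.

Take $X'$ and one of the maps $f$ of Proposition~\ref{prop:abelian}. The
family $(\bH,\Gamma,\dots,\Gamma)$ is admissible and has the same elementary
sequences as $\bH$. By Propositions~\ref{prop:descent} and~\ref{prop:nil}
there is a $\CW_\bH(X')$-measurable $w$ such that, for almost every $x$,
$$
 (f-w)(T^nx)=P(n)+b_1(n)+\dots+b_s(n)
$$
is elementary. Fix such an $x$ which is generic for the process
$((f-w)\circ T^n)_{n\in\Gamma}$. Take a limit point of the empirical
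measures, along cubes, of $(P,b_1,\dots,b_s)$ in the shift space
$(\T^{s+1})^\Gamma$. In this system the coordinate corresponding to $b_j$ is
$H_j$-invariant, and the sum of the coordinates has the law of the process
$f-w$. By~\cite[Theorem~A]{BL}, a bounded generalized polynomial is the
sequence of values of a piecewise polynomial, hence Riemann integrable,
function along an orbit of an ergodic nilsystem. By unique ergodicity, the
coordinate corresponding to $P$ generates a factor of this nilsystem.

Join this system to $X'$ over the process $f-w$, pass to an ergodic
component, and do so for every $f$. We get an ergodic extension $X''$ with
$$
 \CZ_\bH(X)\subset\CI(H_1)\vee\dots\vee\CI(H_s)\vee\bigvee_k\CZ_k(X'')\ .
$$
So every function on $\CZ_\bH(X)$ is a limit of sums of products
$\nu\,g_1\cdots g_s$, where $g_j$ is $H_j$-invariant and $\nu$ lives on one
of countably many nilsystem factors $Y$ of $X''$. Conditional expectation on
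$\CZ_\bH(X'')$ fixes the function and the $g_j$, and sends $\nu$ to a
function on $\CZ_\bH(Y)$. Applying Proposition~\ref{prop:step} to each $Y$
gives $(\mathrm P_\bH)$.
\end{proof}

\section{Box measures and cocycles}\label{sec:box}

\subsection{Notation}
Systems are actions of a countable abelian group on standard probability
spaces. We write $\e(t)=\exp(2\pi it)$. For a system $Y$, $M$ is the Polish
group of measurable maps $Y\to\T$, with the size
$|\phi|=\norm{\e(\phi)-1}_{L^2}$. The subgroup of $H_j$-invariant maps is
$M_j$, and $Y_j$ is the factor $\CI(H_j)$. For a measure preserving map $u$
we put $\partial_u\phi=\phi\circ u-\phi$. The letter $\delta$ denotes the
coboundary operator of group cohomology; for example
$\delta a(u,v)=a(u)+u\cdot a(v)-a(uv)$. Finally $[s]=\{1,\dots,s\}$ and
$\hi=[s]\setminus\{i\}$.

\subsection{The box measure and the box factor}
Starting from $\mu$, define $\mu_{H_1,\dots,H_k}$ as the relatively
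independent square of $\mu_{H_1,\dots,H_{k-1}}$ over the sets invariant
under the diagonal action of $H_k$. This gives a measure $\mu_\bH$ on the
\emph{cube} of points $x=(x_\epsilon)_{\epsilon\in\{0,1\}^s}$. The lower and
upper \emph{$i$-faces} $x'$ and $x''$ consist of the coordinates with
$\epsilon_i=0$ and $\epsilon_i=1$. The box seminorm is given by
$\nnorm f_\bH^{2^s}=\int\prod_\epsilon f_\epsilon(x_\epsilon)\,d\mu_\bH$,
where $f_\epsilon$ is $f$ or $\bar f$ according to the parity of
$|\epsilon|$. For $J\subset[s]$, a subscript $J$ refers to the subfamily
$(H_j)_{j\in J}$.

We use the following standard facts. See~\cite{H} for cyclic subgroups,
and~\cite{TZ} and the appendix of~\cite{K} for general ones.
\begin{itemize}
\item[(B1)] Reordering $\bH$ only permutes the coordinates. The measure
$\mu_\bH$ is invariant under the reflections of the cube, under the diagonal
action, and under $H_i$ acting on one $i$-face. Factor maps send box
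measures to box measures.
\item[(B2)] A function which is invariant under $H_i$ acting on the upper
$i$-face, for every $i$, depends only on $x_\zero$.
\item[(B3)] We have
$|\int\bigotimes f_\epsilon\,d\mu_\bH|\leq\prod\nnorm{f_\epsilon}_\bH$. The
factor $\CZ_\bH$ consists of the sets $B$ such that $\{x_\zero\in B\}$
agrees a.e.\ with an event depending only on the other coordinates, and
$\nnorm f_\bH=0$ if and only if $\E(f\mid\CZ_\bH)=0$. Consequently
$\E(f\mid\CZ_\bH)$ can be computed in any factor on which $f$ lives, and
$\CZ_\bH$ commutes with inverse limits.
\item[(B4)] $\CZ_{(H)}=\CI(H)$. The factor $\CZ_\bH$ increases when a
subgroup is added or shrunk. For $s\geq2$ it is unchanged when a subgroup is
shrunk by a finite index.
\end{itemize}
A system has \emph{order $k$} if $\CZ_k$ is its whole $\sigma$-algebra. We
also use the structure theorem of~\cite{HK}, in its version for
$\Z^d$~\cite{G}.
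\begin{itemize}
\item[(B5)] In an ergodic $\Z^d$-system, $\CZ_k$ is an inverse limit of
$k$-step nilsystems and is an extension of $\CZ_{k-1}$ by a compact abelian
group.
\end{itemize}

\begin{lemma}\label{lem:auto}
Let $u$ be an invertible measure preserving map of $X$. In {\rm(i)} and
{\rm(ii)} assume that $u$ is an automorphism, that is, commutes with the
action.
\begin{enumerate}
\item[(i)] If $u$ is trivial on $\CI(H_i)$, then $u$ acting on an $i$-face
preserves $\mu_\bH$.
\item[(ii)] If $u$ is trivial on $\CZ_\hi$, then $u$ acting on both ends of
an edge of direction $i$ preserves $\mu_\bH$.
\item[(iii)] If $u$ acting on $x_\zero$ alone preserves $\mu_\bH$, then $u$
is trivial on $\CZ_\bH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $\mathrm{Id}\times u$ is an automorphism of $(X^2,\mu_{H_i})$,
and $\mu_\bH$ is the $\hi$-box measure of this system.

(ii) We have $\nnorm{f\circ u-f}_\hi=0$ for all bounded $f$. By (B3), $u$
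acting on one vertex is an automorphism of the $\hi$-cube. Its square
preserves the relative product over $\CI(H_i)$.

(iii) The definition of the seminorm gives $\nnorm{f\circ u-f}_\bH=0$. If
$f$ is $\CZ_\bH$-measurable, then $f\circ u-f\perp f$, so $f\circ u=f$.
\end{proof}

\subsection{Closed functions on the cube}
Write $\nabla g(y,y')=g(y')-g(y)$.

\begin{lemma}\label{lem:cech}
Let $\Phi$ be a $\T$-valued function on $Y\times_{\CI(H)}Y$. Suppose that,
for some extension $X$ of $Y$, its lift to $X\times_{\CI(H)}X$ has the form
$\nabla g'$. Then $\Phi=\nabla g$ for some $g\in M$ with $|g|\leq|\Phi|$.
\end{lemma}

\begin{proof}
The triple relative product of $X$ projects onto that of $Y$. Hence
$\Phi(y,y')=\Phi(z,y')-\Phi(z,y)$ a.e.\ on the latter. Put $g(y)=\Phi(z,y)$,
where $z$ is a point of the ergodic component of $y$ depending measurably on
this component. By Fubini's theorem $z$ can be chosen so that the identity
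holds a.e.\ and $|g|\leq|\Phi|$.
\end{proof}

Let $J\subset[s]$. A $\T$-valued function $F$ on the $J$-cube of $Y$ is
\emph{closed} if for each $i\in J$ it has the form
$\nabla_iF_i(x)=F_i(x'')-F_i(x')$, where $x',x''$ are the $i$-faces. Closed
functions form a group $\CF_J$, and they change sign under reflections. For
$g\in M$ put
$$
 D_Jg(x)=\sum_{\epsilon\in\{0,1\}^J}(-1)^{|J|-|\epsilon|}g(x_\epsilon)\ ,
 \qquad \CE_J=\{g\in M\colon D_Jg=0\}\ .
$$
Then $D_Jg\in\CF_J$, $\CE_\emptyset=0$, and $M_j\subset\CE_J$ for $j\in J$.
We omit the subscript when $J=[s]$.

Let $F\in\CF_J$ and $i\in J$, and let $u$ be an automorphism which is
trivial on $\CI(H_i)$, for instance an element of $H_i$. By
Lemma~\ref{lem:auto}(i) we can define
$$
 F^{i,u}(x'')=F(x',ux'')-F(x',x'')=\partial_uF_i(x'')\ .
$$
For $k\in J\setminus i$ the middle expression is in the image of $\nabla_k$.
So $F^{i,u}\in\CF_{J\setminus i}$ by Lemma~\ref{lem:cech}. Clearly
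\begin{equation}\label{eq:face}
 |F^{i,u}|\leq2|F|\ ,\quad \nabla_iF^{i,u}=\partial_uF\ ,\quad
 (D_Jg)^{i,u}=D_{J\setminus i}\,\partial_ug\ .
\end{equation}
For commuting automorphisms, these operations in different directions
commute with each other and with the diagonal operators $\partial_u$.

\subsection{Cocycles of type $\bH$}
Let $\sigma$ be a cocycle on an ergodic system $Y$. A \emph{primitive} of
$\sigma$ is a map $f\colon X\to\T$, on an ergodic extension $X$, with
$\partial f=\sigma$. An ergodic component of the skew product
$Y\times_\sigma\T$ provides one. Two primitives differ by a constant on a
common ergodic extension, so the following does not depend on the choice.

\begin{definition}
The cocycle $\sigma$ has \emph{type $\bH$} if $Df$ is equal a.e.\ to a
function $F$ on the cube of $Y$. We call $F$ the \emph{box function} of
$\sigma$.
\end{definition}

By Lemma~\ref{lem:cech}, $F$ is closed. By~\eqref{eq:face},
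\begin{equation}\label{eq:type}
 \partial_\gamma F=D\sigma_\gamma\quad(\gamma\in\Gamma)\ ,\qquad
 F^{i,h}=D_\hi\,\sigma_h\quad(h\in H_i)\ .
\end{equation}
Cocycles of type $\bH$ form a group, and type is preserved by lifting. The
box function of $\partial g$ is $Dg$, and that of a degenerate cocycle is
$0$.

\begin{lemma}\label{lem:type}
Let $\sigma$ be a cocycle on an ergodic system $Y$, with primitive $f$.
\begin{enumerate}
\item[(i)] If $\nnorm{w\,\e(f)}_\bH>0$ for some bounded function $w$ on
$Y$, then $\sigma$ has type $\bH$.
\item[(ii)] If the lift of $\sigma$ to an ergodic extension $Y'$ of order
$k$ has type $\bH$, then $\sigma$ has type $(\bH,\Gamma,\dots,\Gamma)$ on
$Y$, with $k+1$ copies of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The conditional expectation $\Psi$ of $\e(Df)$ on the cube of $Y$ is not
zero. Each diagonal or face transformation multiplies $\e(Df)$ by a function
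on the cube of $Y$, and therefore multiplies $\Psi$ by the same function. So
$\e(-Df)\Psi$ is invariant under all of them. By (B2) and ergodicity it is a
non-zero constant.

(ii) Take $f$ on an extension of $Y'$. The function $\e(Df)$ lives on the
cube of $Y'$, which has order $k$ because it is a joining of systems of
order $k$. Its seminorm for $k+1$ copies of $\Gamma$ is therefore positive.
This seminorm is a power of $\nnorm{\e(f)}_{\bH,\Gamma,\dots,\Gamma}$, and
(i) applies.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:abelian}}
Let $W_0=\bigvee_i\CZ_\hi(X)$. We use the theory of compact extensions
in~\cite[Chapter~6]{F}. If a bounded $g$ is orthogonal to the maximal
extension of $W_0$ which is compact for $H_i$, then
$\E(T^hg\cdot\bar g\mid W_0)$ tends to $0$ in $L^2$ in density along $H_i$.
Now $\nnorm g_\bH^{2^s}$ is the limit of the averages over $h\in H_i$ of
$\nnorm{T^hg\cdot\bar g}_\hi^{2^{s-1}}$, so it is zero. Thus $\CZ_\bH(X)$ is
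a compact extension of $W_0$ for each $H_i$. It is then compact for
$H_1+H_2$, and for $\Gamma$ since the index is finite. By~\cite{Z} it is an
intermediate factor of an ergodic extension $W_0\times K_0$ by a compact
group.

Choose an ergodic extension $X'$ of $X$ which contains $W_0\times K_0$ and
in which $\CZ_\hi=\CW_\hi$ for every $i$. This is possible by the hypothesis
and the tower argument of Section~\ref{subsec:contents}. Let $W$ be the
factor $\CW_\bH(X')$. It contains every $\CZ_\hi(X')$, and so contains
$W_0$. The factor $\hat W$ generated by $W$ and $W_0\times K_0$ is a skew
product $W\times K_0$ with some ergodic invariant measure. By Mackey
theory~\cite{Z}, it is isomorphic over $W$ to an ergodic group extension
$W\times K$.

The right translations by $K$ are automorphisms of $\hat W$, trivial on each
$\CZ_\hi(\hat W)$. Let $u\in K$ act on the edge of direction $1$ through
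$\zero$, and $v\in K$ on the edge of direction $2$ through $\zero$. Both
maps preserve the box measure, by Lemma~\ref{lem:auto}(ii). Their commutator
is $[u,v]$ acting on $x_\zero$ alone. By Lemma~\ref{lem:auto}(iii), $K$ acts
on $\CZ_\bH(\hat W)$ through an abelian quotient.

Hence $L^2(\CZ_\bH(\hat W))$ is spanned by bounded non-zero functions
$w\,\e(f)$, where $w$ is a function on $W$ and $f$ is a continuous
homomorphism $K\to\T$ of the second coordinate. These functions have
positive seminorm, so $\partial f$ has type $\bH$ on $W$ by
Lemma~\ref{lem:type}(i). Finally $\CZ_\bH(X)\subset\CZ_\bH(\hat W)$.\qed

\section{A rigidity result}\label{sec:rigid}
In this section $\Gamma$ is any countable abelian group and $Y$ is ergodic.
We assume only that $s\geq2$ and that
$\Gamma_0=\bigcap_{i\neq j}(H_i+H_j)$ has finite index. Let $M_0$ be the
group of $\Gamma_0$-invariant elements of $M$. The $\sigma$-algebra
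$\CI(\Gamma_0)$ has at most $[\Gamma:\Gamma_0]$ atoms, all of the same
measure, so $M_0$ is a torus.

A statement of the form ``if $A$ is \emph{small} then $B$ is \emph{small}''
means: there are $C$ and $\eta_0>0$, depending only on $\Gamma$ and $\bH$,
such that $|A|\leq\eta\leq\eta_0$ implies $|B|\leq C\eta$. A cochain is
small if its values are uniformly small.

\subsection{Small cocycles}

\begin{lemma}\label{lem:const}\strut
\begin{enumerate}
\item[(i)] A small $\phi\in M$ which is killed by every product of $s$
operators $\partial_\gamma$, $\gamma\in\Gamma_0$, belongs to $M_0$.
\item[(ii)] If $b_j\in M_j$ are small and $\sum_jb_j\in M_0$, then every
$b_j$ is in $M_0$.
\item[(iii)] Let $B$ be $M_0$ or $M_0\cap M_j$. A small $B$-valued cocycle
$c$ of positive degree, of a subgroup of $\Gamma$ or of a compact group of
automorphisms, is the coboundary of a small $B$-valued cochain which depends
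additively on $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By induction on the number of operators, $\partial_\gamma\phi\in M_0$
for $\gamma\in\Gamma_0$. Then $\gamma\mapsto\partial_\gamma\phi$ is a
homomorphism from $\Gamma_0$ to a torus with small image, so it is zero.

(ii) The operator $\partial_\gamma\prod_{i\neq j}\partial_{h_i}$ kills $b_j$
for $\gamma\in\Gamma_0$ and $h_i\in H_i$. On $M_j$, every element of
$\Gamma_0$ acts as some element of $H_i$. So (i) applies.

(iii) Small elements of $M_0$ are uniformly close to $0$. So $c$ lifts
canonically to a small real cocycle. Average the lift in its last variable
with an invariant mean or with Haar measure.
\end{proof}

\begin{lemma}\label{lem:stab}
Let a countable abelian group $H$ act on a probability space $(Z,\nu)$, and
consider cochains of $H$ with values in the measurable maps $Z\to\T$.
\begin{enumerate}
\item[(i)] If $r$ is a $1$-cocycle with $|r_h|\leq\eta$ for all $h$, there
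is $g$ with $|g|\leq2\eta$ such that $r=\partial g$ on an invariant set of
measure at least $1-\eta^2$.
\item[(ii)] Suppose that invariant sets of positive measure have measure at
least $1/[\Gamma:\Gamma_0]$. Then every small cocycle of degree $1$ or $2$
is the coboundary of a small cochain.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The unitary representation $\xi\mapsto\e(-r_h)\,\xi\circ T^h$ moves the
function $1$ by at most $\eta$. So the projection $\xi$ of $1$ on the
invariant vectors satisfies $\norm{\xi-1}_2\leq\eta$. Take
$\e(g)=\xi/|\xi|$ where $\xi\neq0$, and $g=0$ elsewhere.

(ii) Degree $1$ follows from (i). Let $b$ be a small $2$-cocycle.
Subtracting the coboundary of the constant cochain $b(0,0)$, we may assume
that $b(0,\cdot)=b(\cdot,0)=0$. Let $\eta$ bound the sizes of its values.
On $\tilde Z=Z\times\{\alpha\in\T^H\colon\alpha_0=0\}$ the formula
$$
 T^h(z,\alpha)=\bigl(T^hz,\ (\alpha_{h+k}-\alpha_h+b(h,k)(z))_{k\in H}\bigr)
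$$
defines an action, and $\delta\alpha=b$. Every translate of
$\nu\times\delta_0$ satisfies $|\alpha_k|\leq\eta$ for all $k$. Averaging
these translates along a F\o lner sequence gives, in the limit along a
subsequence, an invariant lift $\tilde\nu=\int\nu_z\,d\nu(z)$ of $\nu$ with
the same bounds.

On $\tilde Z\times_Z\tilde Z$ the differences $\alpha_h-\alpha'_h$ form a
$1$-cocycle. As in (i), the averages of $\e(\alpha_h'-\alpha_h)$ converge to
a kernel $K$ with
$$
 \norm{K-1}_2\leq2\eta\ ,\qquad K\circ T^h=\e(\alpha_h-\alpha_h')\,K\ .
$$
The operator $K_z$ on $L^2(\nu_z)$ is a limit of averages of rank one
projections, so it is positive with trace at most $1$. Its norm is an
invariant function of $z$ with integral at least $1-2\eta$. By the
hypothesis on invariant sets, the norm exceeds $1/2$ a.e. Hence it is a
simple eigenvalue, and the other eigenvalues are less than $1/2$.

Choose measurably a unit eigenvector $\xi_z$ for the top eigenvalue, with
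$\int\xi_z\,d\nu_z\geq0$. The part of $1$ orthogonal to $\xi_z$ has norm at
most $2\norm{K_z1-1}$, so $\norm{\xi-1}_2\leq C\eta$. By simplicity,
$\xi\circ T^h=\e(\alpha_h-a_h)\,\xi$ for some $a_h\colon Z\to\T$. This
identity shows that $a$ is small and that $\delta(\alpha-a)=0$ on
$\{\xi\neq0\}$. That set has positive measure in almost every fibre, so
$\delta a=b$.
\end{proof}

\subsection{Small solutions and small closed functions}

\begin{lemma}\label{lem:solutions}
Let $J\subset[s]$.
\begin{enumerate}
\item[(i)] Every small element of $\CE_J$ is a sum of small elements
$b_j\in M_j$, $j\in J$.
\item[(ii)] If $i\notin J$, every small cocycle of $H_i$ of degree $1$ or
$2$ with values in $\CE_J$ is the coboundary of a sum of small cochains with
values in the $M_j$, $j\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that (i) implies (ii) for the same $J$. Write the cocycle as
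$\sum c_j$, with $c_j$ small and $M_j$-valued. Since $\sum\delta c_j=0$,
each $\delta c_j$ has values in $M_0\cap M_j$ by Lemma~\ref{lem:const}(ii).
By Lemma~\ref{lem:const}(iii), $\delta c_j=\delta c'_j$ with $c'_j$ small,
$M_j$-valued and $\sum c'_j=0$. The $H_i$-invariant sets of $Y_j$ are
$\Gamma_0$-invariant, so Lemma~\ref{lem:stab}(ii) applies to each cocycle
$c_j-c_j'$ on $Y_j$.

We prove (i) by induction on $J$, the empty case being trivial. Let
$\phi\in\CE_J$ be small and $i\in J$. By~\eqref{eq:face},
$h\mapsto\partial_h\phi$ is a small cocycle of $H_i$ with values in
$\CE_{J\setminus i}$. By (ii) for $J\setminus i$, there are small $b_j$ such
that $\phi-\sum_{j\in J\setminus i}b_j$ is $H_i$-invariant.
\end{proof}

By Lemma~\ref{lem:const}(ii), the term $b_j$ in (i) is unique modulo $M_0$.
We call it the \emph{$j$-component}. It is additive, it commutes with
automorphisms, and it vanishes on small elements of $\CE_\hj$.

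\begin{lemma}[Rigidity]\label{lem:rigid}
Every small $F\in\CF_J$ equals $D_Jg$ for a small $g\in M$.
\end{lemma}

\begin{proof}
For $|J|=1$ this is Lemma~\ref{lem:cech}. Suppose that $1,2\in J$ and argue
by induction. There are small $r_h$ and $r'_k$ with
$$
 F^{1,h}=D_{J\setminus1}r_h\quad(h\in H_1)\ ,\qquad
 F^{2,k}=D_{J\setminus2}r'_k\quad(k\in H_2)\ .
$$
Since $h\mapsto F^{1,h}$ is a cocycle, $\delta r$ has values in
$\CE_{J\setminus1}$. By Lemma~\ref{lem:solutions}(ii) we may assume that $r$
is a cocycle of $H_1$.

Fix $k\in H_2$. The identity $(F^{1,h})^{2,k}=(F^{2,k})^{1,h}$ shows that
the small cocycle $h\mapsto\partial_kr_h-\partial_hr'_k$ has values in
$\CE_{J\setminus\{1,2\}}$. It is a coboundary by
Lemma~\ref{lem:solutions}(ii). So $r\circ T^k$ is cohomologous to $r$. The
largest $H_1$-invariant set on which $r$ is a coboundary is therefore
$H_2$-invariant, and so $\Gamma_0$-invariant. By Lemma~\ref{lem:stab}(i) its
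measure is close to $1$, hence equal to $1$.

Thus $r=\partial g$ on $H_1$. We can take $g$ small, by using the function
of Lemma~\ref{lem:stab}(i) on the large set given there. The closed function
$F'=F-D_Jg=\nabla_1F_1'$ satisfies $\partial_hF'_1=0$ for all $h\in H_1$.
Hence $F'=0$.
\end{proof}

\section{Proof of Proposition~\ref{prop:descent}}\label{sec:descent}
We return to $\Gamma=\Z^d$ and to the assumptions of
Section~\ref{subsec:contents}.

\subsection{Removing the invariant $\sigma$-algebras}

\begin{lemma}\label{lem:noise}
Let $W$ be an ergodic system generated by $\CI(H_1)$ and a factor $W'$ with
$\CZ_{s-1}\subset W'\subset\CZ_{s-1}\vee\bigvee_{j\neq1}\CI(H_j)$. Up to a
coboundary and a degenerate cocycle, every cocycle $\sigma$ of type $\bH$ on
$W$ is lifted from a cocycle of type $\bH$ on $W'$.
\end{lemma}

\begin{proof}
We may assume that $H_1\neq\Gamma$. Put $\bH'=(\Gamma,H_2,\dots,H_s)$. By
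(B4), $W'\subset\CZ_{\bH'}$. On the factor $W_1=\CI(H_1)$, each $H_j$ with
$j\neq1$ acts like the finite index subgroup $H_1+H_j$. So
$\CZ_{\bH'}(W_1)=\CZ_{s-1}(W_1)\subset W'$. By Rokhlin's skew product
theorem, $W_1$ is, as a measure space, the product of this factor and a
space $\Omega$. The coordinate $\omega\colon W\to\Omega$ is $H_1$-invariant,
and $W'$ and $\omega$ generate $W$.

Let $E=(W^2,\mu_{H_1})$. The cube of $W$ is the $\hat1$-cube of $E$, whose
vertices are the edges of direction $1$. Each such edge carries one value of
$\omega$. We claim that \emph{these $2^{s-1}$ values are independent of each
other and of the cube of $W'$.} Indeed, if $b(\omega)$ is bounded with mean
zero, then $\E(b\mid\CZ_{\bH'}(E))=0$ by (B3). For bounded $w_0,w_1$ on
$W'$, the function $w_0\otimes w_1$ is $\CZ_{\bH'}(E)$-measurable. So
$b\cdot w_0\otimes w_1$ is orthogonal to
$\CZ_{\bH'}(E)\supset\CZ_{\hat1}(E)$. The inequality in (B3) now gives the
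claim. In particular $W=W'\times\Omega$ as a measure space.

Let $F$ be the box function of $\sigma$. For a point $x$ of the cube, let
$x^\circ$ be obtained by replacing the value of $\omega$ on the edge through
$\zero$ by $\omega^\circ$. If $\omega^\circ$ is an independent copy of
$\omega$, then $x^\circ$ has the same law as $x$. So we can fix a typical
$\omega^\circ$, for which the identities $F=\nabla_jF_j$ hold at $x^\circ$
for a.e.\ $x$.

For $j\neq1$ the upper $j$-faces of $x$ and $x^\circ$ coincide. So
$F(x)-F(x^\circ)$ depends only on the lower $j$-face. By (B2) for $E$, it is
a function $\theta$ of the edge through $\zero$. It is also in the image of
$\nabla_1$, so $\theta=\nabla g$ for some $g$ on $W$, by
Lemma~\ref{lem:cech}. With the appropriate sign, $F\pm Dg$ does not depend
on the value of $\omega$ on this edge. Since it changes sign under
reflections, it depends on none of the values of $\omega$. Replacing
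$\sigma$ by $\sigma\pm\partial g$, we may thus assume that $F$ lives on the
cube of $W'$.

By~\eqref{eq:type}, $D\sigma_{\gamma_1}$ and $D_{\hat1}\sigma_h$
($h\in H_1$) do not depend on the values of $\omega$. The second fact shows
that $\sigma_h$ lives on $W'$. The first shows that, for typical
$\omega^\circ$, the function
$\beta(w,\omega)=\sigma_{\gamma_1}(w,\omega)-\sigma_{\gamma_1}(w,\omega^\circ)$
takes the same value at both ends of an edge. So $\beta$ is $H_1$-invariant.
The cocycle $\sigma-[\beta]_1$ lives on $W'$, and its box function is still
$F$.
\end{proof}

\subsection{Removing a small group of automorphisms}

\begin{lemma}\label{lem:free}
Let $V$ be a compact abelian group acting faithfully by automorphisms of an
ergodic system. Every measurable $M$-valued cocycle of $V$ of degree $1$ or
$2$ is a coboundary almost everywhere. A small $2$-cocycle is the coboundary
of a small cochain.
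\end{lemma}

\begin{proof}
The stabilizer of a point is an invariant function, so the action is free.
Hence there is an equivariant map $w$ from the system to $V$. For a cocycle
$b$ of degree $1$ or $2$ put, respectively,
$$
 a(y)=b(w(y))\bigl(w(y)^{-1}y\bigr)\ ,\qquad
 a(u)(y)=b(w(y),u)\bigl(w(y)^{-1}y\bigr)\ .
$$
After translating $w$ by a typical constant, the cocycle identity gives
$\delta a=b$ a.e. If $|b(u,v)|\leq\eta$, we can choose the constant so that
$\int|a(u)|\,du\leq\eta$. Integrating $a(u)=b(u,v)+a(uv)-u\cdot a(v)$ in $v$
then gives $|a(u)|\leq3\eta$ a.e.
\end{proof}

\begin{lemma}\label{lem:peel}
Let $\sigma$ be a cocycle of type $\bH$ on an ergodic system $Y$, and let
$U$ be a compact abelian group of automorphisms. For every closed subgroup
$V$ in a sufficiently small neighbourhood of the identity of $U$, the
cocycle $\sigma$ is $V$-invariant up to a coboundary and a degenerate
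cocycle.
\end{lemma}

\begin{proof}
Let $F$ be the box function, and let $V_j$ be the subgroup of $V$ acting
trivially on $Y_j$. Fix a finite set $\Sigma$ containing the $\gamma_j$ and
bases of $\Gamma$ and of the $H_j$. By continuity we may assume that $V$ is
trivial on $M_0$, and that $\partial_uF$, $F^{j,v}$ and
$\partial_u\sigma_\gamma$ are small for $u\in V$, $v\in V_j$ and
$\gamma\in\Sigma$. Choices depending on elements of $V$ are made measurably,
by the Jankov--von Neumann selection theorem.

Call $\phi\in M$ \emph{adapted to $u$} if it is small and
$D\phi=\partial_uF$. Such a $\phi$ exists by Lemma~\ref{lem:rigid}.
By~\eqref{eq:face} and~\eqref{eq:type}, the cocycle
$$
 \tau=\partial_u\sigma-\partial\phi
$$
has values in $\CE$, it is small on $\Sigma$, and $\tau_h\in\CE_\hj$ for
$h\in H_j$.

Fix $j$ with $H_j\neq\Gamma$, and let $\beta(u)$ be the $j$-component of
$\tau_{\gamma_j}$. Write $\beta\approx\beta'$ if
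$\beta-\beta'=\partial_{\gamma_j}a+c$ with small $a\in M_j$ and
$c\in M_0\cap M_j$. Two functions adapted to $u$ differ by a small element
of $\CE$, so $\beta(u)$ is well defined up to $\approx$. If $\phi,\phi'$ are
adapted to $u,v$, then $\phi+\phi'\circ u$ is adapted to $uv$. Hence
$\beta(uv)\approx\beta(u)+\beta(v)\circ u$.

For $v\in V_j$, Lemma~\ref{lem:rigid} gives a small $\phi$ with
$D_\hj\phi=F^{j,v}$. It is adapted to $v$, and
$$
 D_\hj\,\partial_\gamma\phi=(\partial_\gamma F)^{j,v}
 =(D\sigma_\gamma)^{j,v}=D_\hj\,\partial_v\sigma_\gamma\ .
$$
For this choice $\tau$ has values in $\CE_\hj$, so $\beta(v)\approx0$. We
may therefore regard $\beta$ as a small cochain on $V/V_j$, a group which
acts faithfully on $Y_j$. It satisfies
$\delta\beta=\partial_{\gamma_j}b+c$, where $b$ and $c$ are small
$2$-cochains of $V/V_j$ with values in $M_j$ and $M_0\cap M_j$.

Now $\partial_{\gamma_j}\delta b=-\delta c$ has values in $M_0$. So does
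$\delta b$, by Lemma~\ref{lem:const}(i). By Lemma~\ref{lem:const}(iii) we
can correct $b$ and $c$ so that $\delta b=0$. Then $\delta c=0$, and
$c=\delta c'$ with $c'$ small and $(M_0\cap M_j)$-valued. By
Lemma~\ref{lem:free}, $b=\delta a$ with $a$ small. The cochain
$\beta-\partial_{\gamma_j}a-c'$ is a $1$-cocycle. By Lemma~\ref{lem:free}
again, there is $\alpha_j\in M_j$ with
$\beta(u)\approx\partial_u\alpha_j$ for a.e.\ $u$.

Put $\sigma'=\sigma-\sum_j[\alpha_j]_j$. For a.e.\ $u$ we can add small
elements of the $M_j$ to an adapted function, and obtain $\phi(u)$ such that
the cocycle $\partial_u\sigma'-\partial\phi(u)$ has zero $j$-component at
$\gamma_j$ for every $j$. Its $j$-component is also zero on a basis of
$H_j$, and therefore on a basis of $\Gamma$. So this cocycle has values in
$M_0$.

It follows that $\partial_\gamma\delta\phi$ has values in $M_0$ for every
$\gamma$. By Lemma~\ref{lem:const}(i) and (iii), we can correct $\phi$ by a
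small $M_0$-valued cochain so that $\delta\phi=0$. Then
$\phi(u)=\partial_ug$ by Lemma~\ref{lem:free}. For $\gamma\in\Sigma$, the
continuous map $u\mapsto\partial_u(\sigma'_\gamma-\partial_\gamma g)$ is a
homomorphism into $M_0$ with small image, so it is zero. Thus
$\sigma'-\partial g$ is $V$-invariant.
\end{proof}

\subsection{End of the proof}
Applying Lemma~\ref{lem:noise} to each index in turn, we reduce to a system
$W$ of order $s-1$. By (B5) it is an increasing limit of nilsystems $N_n$.
We show by downward induction on $k$ that, up to a coboundary and a
degenerate cocycle, $\sigma$ is lifted from a cocycle of type
$(\bH,\Gamma,\dots,\Gamma)$ on $N_n\vee\CZ_k$ for some $n$. This is clear
for $k=s-1$, and $k=0$ is the proposition.

By (B5), $Y=N_n\vee\CZ_k$ is an extension of $N_n\vee\CZ_{k-1}$ by a compact
abelian group $U$. For $m\geq n$, the intermediate factor
$N_n\vee\CZ_{k-1}\vee\CZ_k(N_m)$ is the quotient of $Y$ by a closed subgroup
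$V^{(m)}$ of $U$. These factors increase to $Y$, so the subgroups decrease
to the identity. For large $m$, Lemma~\ref{lem:peel}, applied to the family
$(\bH,\Gamma,\dots,\Gamma)$, brings the cocycle down to $Y/V^{(m)}$. By
Lemma~\ref{lem:type}(ii) it has type $(\bH,\Gamma,\dots,\Gamma)$ there, with
more copies of $\Gamma$. Since $Y/V^{(m)}$ is a factor of
$N_m\vee\CZ_{k-1}$, the induction is complete.\qed

\section{Proof of Proposition~\ref{prop:nil}}\label{sec:nil}

\subsection{Passing to a nilflow}\label{subsec:flow}
A \emph{nilflow} is the action of $\R^d$ on $N=G/\Lambda$ through a
continuous homomorphism $\iota\colon\R^d\to G$. Here $G$ is a connected,
simply connected nilpotent Lie group and $\Lambda$ is a lattice. Rational
subgroups are understood to be connected. Let $\bar H_j$ be the real span of
$H_j$, and let $L_j$ be the smallest rational normal subgroup containing
$\iota(\bar H_j)$.

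A subspace $\bar H_j$ has the same invariant sets as $\bar H_j\cap\Q^d$. So
Sections~\ref{sec:box} and~\ref{sec:rigid} apply to the family
$\bar\bH=(\bar H_j)$, with acting group $\Q^d$. For an ergodic flow we then
have $M_0=\T$.

\begin{lemma}\label{lem:flow}
In a nilflow, $\CI(\bar H_j)$ is the factor $G/L_j\Lambda$. The measure
$\mu_{\bar\bH}$ is invariant under $G$ acting diagonally, and under $L_j$
acting on a $j$-face.
\end{lemma}

\begin{proof}
By the Mautner phenomenon~\cite{M2}, in a unitary representation of $G$ a
vector fixed by a one-parameter subgroup is fixed by its normal closure. So
an $\bar H_j$-invariant function, lifted to $G$, is right invariant under
the closure of $G_j\Lambda$, where $G_j$ is the normal closure of
$\iota(\bar H_j)$. The identity component of this closed group is rational.
It is normalized by $\Lambda$, hence normal, so it contains $L_j$. This
proves the first statement.

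Suppose that the box measure of $\bar H_1,\dots,\bar H_{k-1}$ is the Haar
measure of the subnilmanifold defined by a rational subgroup $Q$ of
$G^{2^{k-1}}$ containing the diagonal. Let $Q'$ be the smallest rational
normal subgroup of $Q$ containing the diagonal copy of $\iota(\bar H_k)$. By
the first statement, the next box measure is defined in the same way by
$\{(q,q')\in Q^2\colon q^{-1}q'\in Q'\}$. The intersection of $Q'$ with the
diagonal copy of $G$ is rational and normal there, so it contains the
diagonal copy of $L_k$. Induction gives the second statement for $j=s$, and
the order of the subgroups is irrelevant.
\end{proof}

The \emph{suspension} of a $\Z^d$-system $X$ is $\bar X=X\times[0,1)^d$ with
the flow
$S^t(x,\theta)=(T^{\lfloor\theta+t\rfloor}x,\{\theta+t\})$. Averaging over
$\bar H_j$ amounts to averaging over $H_j$ and over a fundamental domain of
$H_j$ in $\bar H_j$. Therefore the $\bar\bH$-box measure of $\bar X$ is the
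law of
\begin{equation}\label{eq:susp}
 \bigl(S^{\epsilon_1t_1+\dots+\epsilon_st_s}(x_\epsilon,\theta)\bigr)
 _{\epsilon\in\{0,1\}^s}\ ,
\end{equation}
where $x$ has law $\mu_\bH$, $\theta$ is uniform, $t_j$ is uniform in the
fundamental domain, and all these are independent. Since
$\bar H_j\cap\Z^d=H_j$, the $t_j$ can be read from the $[0,1)^d$-coordinates
of~\eqref{eq:susp}.

The suspension of an ergodic nilsystem $Y$ is an ergodic nilflow. Indeed,
let $G^0$ be the universal cover of the identity component of the group
defining $Y$. Then $G^0\rtimes\Z^d$ acts transitively on $Y$ with a discrete
cocompact stabilizer $\Lambda$. The unipotent action of $\Z^d$ on $G^0$
extends to $\R^d$, and $\bar Y=G/\Lambda$ with $G=G^0\rtimes\R^d$.

Let $f$ be a primitive of $\sigma$ on $X$, and put $\bar f(x,\theta)=f(x)$.
This is a primitive of the cocycle
$\bar\sigma_t(y,\theta)=\sigma_{\lfloor\theta+t\rfloor}(y)$ on $\bar Y$.
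By~\eqref{eq:susp}, $\bar\sigma$ has type $\bar\bH$. It is enough to prove
the conclusion for $(\bar\sigma_n)_{n\in\Z^d}$ and then to fix a typical
$\theta$. For the rest of this section we therefore work on the nilflow
$N=G/\Lambda$, with a cocycle $\sigma$ of type $\bar\bH$ and box function
$F$.

\subsection{Cohomology modulo polynomials}
We use Moore's cohomology~\cite{M1}, defined by Borel cochains with values
in Polish modules. The group $G$ acts on functions by left translation.
Since $G$ is contractible, \cite[Theorem~E]{AM} gives
\begin{equation}\label{eq:discrete}
 H^p(G,A)=0\quad\text{for $p\geq1$ and $A$ countable and discrete.}
\end{equation}
Let $L$ be a closed connected normal subgroup of $G$. By a \emph{polynomial}
on $G/L$ we mean a real polynomial in exponential coordinates, taken modulo
$1$. For cochains with values in $L^0(G/L,\T)$, write $b\equiv b'$ if the
values of $b-b'$ are polynomials of bounded degree.

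\begin{lemma}\label{lem:acyclic}
Let $b$ be a Borel $p$-cochain of $G$ with values in $L^0(G/L,\T)$ and
$\delta b\equiv0$. If $p\geq1$, then $b\equiv\delta a$ for some Borel
cochain $a$. If $p=0$, then $b$ is a polynomial.
\end{lemma}

\begin{proof}
Exhaust the real polynomials $\R[G/L]$ by finite dimensional translation
invariant spaces $P_m$ containing the constants. By the long exact sequence
of a quotient complex, it suffices to show that the map
\begin{equation}\label{eq:compare}
 \varinjlim H^p(G,P_m/\Z)\to H^p\bigl(G,L^0(G/L,\T)\bigr)
\end{equation}
is bijective for every $p$. For $p=0$ both sides are $\T$. For $p\geq1$ we
have
$$
 \varinjlim H^p(G,P_m/\Z)\cong H^p(\fg,\R[G/L])\cong H^p(\fl,\R)
 \cong H^p(L,\T)\ .
$$
The outer isomorphisms use~\eqref{eq:discrete} for $G$ and $L$, the equality
of Borel and continuous cohomology for Euclidean
modules~\cite[Theorem~A]{AM}, and van Est's isomorphism with Lie algebra
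cohomology~\cite{HM}. The middle one is Shapiro's lemma for unipotent
algebraic groups. It follows from the Hochschild--Serre spectral sequence
and the polynomial Poincar\'e lemma on $G/L$. The composite map is
restriction to $L$ followed by evaluation at the identity of $G/L$.

Moore's version of Shapiro's lemma~\cite{M1} identifies the right side
of~\eqref{eq:compare} with $H^p(L,\T)$. For every Polish $G$-module $A$, the
map $A\to\mathrm{Ind}_L^GA$ followed by Shapiro's isomorphism induces
restriction to $L$: both are morphisms of cohomological functors, they agree
in degree $0$, and Moore's functor is effaceable. So, under this
identification, \eqref{eq:compare} is also restriction followed by
evaluation.
\end{proof}

\subsection{Solving the equation on $G$}
By Lemma~\ref{lem:flow}, $G$ acts continuously on $M$, $M_j$, $\CE$ and
$\CF$. By Lemma~\ref{lem:rigid}, $DM$ is open in $\CF$. So the $u\in G$ with
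$u\cdot F-F\in DM$ form an open subgroup, which must be $G$. Choose a Borel
cochain $\phi\colon G\to M$ with
$$
 D\phi(u)=u\cdot F-F\ .
$$
Then $\delta\phi$ has values in $\CE$. By Lemma~\ref{lem:solutions}(i),
$\sum M_j$ is open in $\CE$, so the quotient is countable and discrete.
By~\eqref{eq:discrete} we can correct $\phi$ by an $\CE$-valued cochain so
that
$$
 \delta\phi=b_1+\dots+b_s
$$
with Borel cochains $b_j\colon G^2\to M_j$. The $3$-cocycle $(\delta b_j)_j$
has values in the kernel of the sum map $\bigoplus M_j\to M$. By
Lemma~\ref{lem:const}(ii), the tuples of constants are open in this kernel.
Using~\eqref{eq:discrete} again, we may assume that the values of each
$\delta b_j$ are constants.

We now lift all functions to $G$. By Lemma~\ref{lem:acyclic},
$b_j\equiv\delta a_j$ for a $1$-cochain $a_j$ with values in
$L^0(G/L_j,\T)$. Then $\delta(\phi-\sum a_j)\equiv0$. The same lemma gives a
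measurable $g\colon G\to\T$ with
\begin{equation}\label{eq:g}
 \phi\equiv\delta g+a_1+\dots+a_s\ .
\end{equation}

\begin{lemma}\label{lem:first}
For almost every $x\in G$, the sequence
$r(n)=\sigma_n(x\Lambda)-g(\iota(n)x)$ is elementary.
\end{lemma}

\begin{proof}
For $\gamma\in\Z^d$, \eqref{eq:type} gives
$\sigma_\gamma-\phi(\iota(-\gamma))\in\CE$. By~\eqref{eq:g}, the function
$\rho_\gamma=\sigma_\gamma-\partial_\gamma g$ is therefore the sum of an
element of $\CE$, of $L_j$-invariant functions, and of a polynomial of
bounded degree. The operators $\partial_{h_1}\cdots\partial_{h_s}$ with
$h_j\in H_j$ kill all these terms but the last. The last is killed by a
bounded number of differences, because $G$ acts unipotently on $P_m$.

Let $I_j$ and $I_0$ be the ideals of the group ring $\Z[\Gamma]$ generated
by the differences along $H_j$ and along
$\Gamma_0=\bigcap_{i\neq j}(H_i+H_j)$. Since
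$r(n+\gamma)-r(n)=\rho_\gamma(\iota(n)x)$, the additive extension of $r$ to
$\Z[\Gamma]$ vanishes on $K=I_1\cdots I_sI_0^m$ for some $m$.

Put $I=I_1\cap\dots\cap I_s$. We have $I_i+I_j\supset I_0$ for $i\neq j$. So
a prime ideal not containing $I_0$ contains at most one $I_j$, and $I$ and
$K$ have the same localization there. Hence a power of $I_0$ kills the
finitely generated module $I/K$. By the Artin--Rees lemma,
$I\cap I_0^l\subset K$ for some $l$. Thus $r$ is a character of a subgroup
of
$$
 \Z[\Gamma]/I_0^l\ \oplus\ \bigoplus_j\Z[\Gamma]/I_j\ .
$$
Since $\T$ is divisible, $r$ extends to the whole sum. So
$r=P+\sum r_j$, where $r_j$ is $H_j$-invariant and $P$ is a polynomial on
each coset of $\Gamma_0$. Such a $P$ is a generalized polynomial.
\end{proof}

\subsection{End of the proof}
It remains to find $w$ on $N$ such that
$g(\iota(n)x)-w(\iota(n)x\Lambda)$ is elementary. For this we study the
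right translations $R_\lambda g(x)=g(x\lambda)$, $\lambda\in\Lambda$. They
commute with the left action of $G$, and they fix $\phi$ and the $b_j$. Let
$\Lambda_j$ be the image of $\Lambda$ in $G/L_j$, which is a lattice. We use
Mal'cev coordinates on $G$, $\Lambda$, $G/L_j$ and $\Lambda_j$.

We have $\delta(R_\lambda a_j-a_j)\equiv0$. By Lemma~\ref{lem:acyclic},
$R_\lambda a_j-a_j\equiv\delta\psi_j(\lambda)$ for a function
$\psi_j(\lambda)$ on $G/L_j$, which is unique up to a polynomial. We take it
to depend only on the image of $\lambda$ in $\Lambda_j$. By uniqueness,
by~\eqref{eq:g}, and by the case $p=0$ of the lemma, the functions
\begin{align*}
 p_j(\lambda,\kappa)&=\psi_j(\lambda)+R_\lambda\psi_j(\kappa)
 -\psi_j(\lambda\kappa)\ ,\\
 q(\lambda)&=R_\lambda g-g+\textstyle\sum_j\psi_j(\lambda)
\end{align*}
are polynomials on $G/L_j$ and on $G$ respectively.

\begin{lemma}\label{lem:poly}
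The $\psi_j$ can be chosen so that $p_j(\lambda,\kappa)(y)$ and
$q(\lambda)(x)$ are polynomials modulo $1$ in all their variables jointly.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_l$ be the Mal'cev basis of $\Lambda_j$, and put
$\hat\lambda_i=(\psi_j(\lambda_i),\lambda_i)$ in
$L^0(G/L_j,\T)\rtimes\Lambda_j$. These elements generate a group
$\hat\Lambda$. Since $\Lambda_j$ is finitely presented, the kernel of
$\hat\Lambda\to\Lambda_j$ is generated by the translates of finitely many
polynomials. So $\Lambda_j$ acts unipotently on it, and $\hat\Lambda$ is
nilpotent.

For $\lambda=\lambda_1^{n_1}\cdots\lambda_l^{n_l}$ put
$\hat\lambda=\hat\lambda_1^{n_1}\cdots\hat\lambda_l^{n_l}$, and take for
$\psi_j(\lambda)$ its first coordinate. Then
$p_j(\lambda,\kappa)=\hat\lambda\,\hat\kappa\,(\widehat{\lambda\kappa})^{-1}$.
Polynomial maps into a nilpotent group form a group~\cite{Lb}, so this is a
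polynomial map of the coordinates of $\lambda$ and $\kappa$. It has values
in the abelian kernel, and its Newton expansion gives the statement for
$p_j$.

The definitions give
$$
 q(\lambda\kappa)-q(\lambda)=R_\lambda q(\kappa)-\sum_jp_j(\lambda,\kappa)\ .
$$
For fixed $\kappa$, the right side is a polynomial in $(\lambda,x)$. Let
$\kappa$ run through the Mal'cev basis of $\Lambda$, and sum this identity
along the normal form of an element of $\Lambda$. This gives the statement
for $q$.
\end{proof}

For $z$ in $G$ or $G/L_j$ write $z=\{z\}[z]$, where $[z]$ is in the lattice
and $\{z\}$ has coordinates in $[0,1)$. The coordinates of $\{z\}$ and $[z]$
are generalized polynomials in those of $z$. Define
$\Psi_j(z)=\psi_j([z])(\{z\})$ on $G/L_j$. Let $z=x\lambda\in G$ with
$x=\{z\}$, and write $z_j,x_j$ for the images of $z,x$ in $G/L_j$. The
definition of $p_j$ gives
$$
 \psi_j(\lambda)(x_j)=\Psi_j(z_j)-\Psi_j(x_j)+p_j([x_j],\lambda)(\{x_j\})\ .
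$$
By the definition of $q$, for almost every $z$,
\begin{align*}
 g(z)={}&\Bigl(g(x)+\sum_j\Psi_j(x_j)\Bigr)\\
 &+\Bigl(q(\lambda)(x)-\sum_jp_j([x_j],\lambda)(\{x_j\})\Bigr)
 -\sum_j\Psi_j(z_j)\ .
\end{align*}
The first bracket is a function $w(z\Lambda)$ on $N$. The second is a
generalized polynomial in $z$, by Lemma~\ref{lem:poly}. The term
$\Psi_j(z_j)$ is invariant under $\iota(H_j)$. Along an orbit, the
coordinates of $\iota(n)z$ are polynomials in $n$. So
$g(\iota(n)z)-w(\iota(n)z\Lambda)$ is elementary for almost every $z$.
Together with Lemma~\ref{lem:first}, this proves the proposition.\qed

\section{Proof of Proposition~\ref{prop:step}}\label{sec:step}

\subsection{An ideal of commutators}
For a nilflow $G/\Lambda$, let $\fl_j$ be the Lie algebra of $L_j$. Let
$\fg_\bH$ be spanned by the iterated brackets whose entries include, at
distinct positions, an element of each of $\fl_1,\dots,\fl_s$. This is a
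rational ideal contained in $[\fg,\fg]$. Call the corresponding group
$G_\bH$.

Let $G/\Lambda$ be the suspension $\bar Y$ of $Y$. Consider the Lie algebra
of the subgroup of $G^{2^s}$ preserving the $\bar\bH$-box measure. By
Lemma~\ref{lem:flow} it contains $\fg$ placed on all vertices, and $\fl_j$
placed on the lower $j$-face. A bracket is supported on the intersection of
the supports of its entries. So $G_\bH$ acting on the vertex $\zero$
preserves this measure.

This action does not change the $[0,1)^d$-coordinates. It therefore commutes
with the map which undoes the translations by the $t_j$ in~\eqref{eq:susp},
and so it preserves the $\bH$-box measure of the $\Z^d$-system $\bar Y$. By
Lemma~\ref{lem:auto}(iii), $\CZ_\bH(\bar Y)$ is contained in the factor
$G/G_\bH\Lambda$. As $Y$ is a $\Z^d$-factor of $\bar Y$, we conclude that
\emph{$\CZ_\bH(Y)$ is a $\Z^d$-factor of an ergodic nilflow with
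$\fg_\bH=0$.}

\subsection{Lowering the step}

\begin{lemma}\label{lem:tensor}
Let $A_1,\dots,A_s$ be subspaces of a finite dimensional real vector space
$A$, with $A_i+A_j=A$ for $i\neq j$, and let $k\geq s$. If
$\tau\in A^{\otimes k}$ has image zero in every $(A/A_j)^{\otimes k}$, then
$\tau$ is a sum of pure tensors, each having at distinct positions a factor
from each $A_j$.
\end{lemma}

\begin{proof}
If some $A_j$ is zero, then $\tau=0$. Otherwise we use a result of Conca and
Herzog~\cite[Lemma~3.2]{CH}: non-zero ideals $I_1,\dots,I_s$ generated by
linear forms in a polynomial ring satisfy
$$
 I_1\cdots I_s=\bigcap_{\emptyset\neq J\subset[s]}
 \Bigl(\sum_{j\in J}I_j\Bigr)^{|J|}\ .
$$
In the symmetric algebra of $A^{\oplus k}$, let $I_j$ be generated by
$A_j^{\oplus k}$. Any two of these ideals sum to the graded maximal ideal.
So $\prod I_j$ and $\bigcap I_j$ agree in degrees at least $s$. Take the
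part of multidegree $(1,\dots,1)$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $N=G/\Lambda$ be an ergodic nilflow of step $k\geq s$ with $\fg_\bH=0$.
Then $N$ is a factor of a joining of nilflows $N_1,\dots,N_s,N'$, where
$\bar H_j$ acts trivially on $N_j$, and $N'$ is ergodic, of step at most
$k-1$, with $\fg'_\bH=0$.
\end{lemma}

\begin{proof}
Let $A=\fg/[\fg,\fg]$ and let $A_j$ be the image of $\fl_j$. For $i\neq j$,
the rational subspace $A_i+A_j$ contains the directions of the flow. It
equals $A$ by ergodicity.

Let $\ff_j$ be the free $k$-step nilpotent Lie algebra on $A/A_j$, with its
natural rational structure, and let $F_j$ be its group. The map
$\R^d\to A/A_j\subset\ff_j$ vanishes on $\bar H_j$, so its image has
dimension at most one. It therefore defines a nilflow $N_j=F_j/\Lambda'_j$
on which $\bar H_j$ is trivial. The rational lattice $\Lambda'_j$ is chosen
below.

Let $G^+$ be the smallest rational subgroup of $G\times\prod F_j$ containing
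the product flow. It defines an ergodic nilflow $N^+$ which projects onto
$N$. The ideal $\fl_j^+$ projects into $\fl_j$ in $\fg$, and to $0$ in
$\ff_j$. Hence $\fg^+_\bH=0$. Let $G_k^+$ be the $k$-th term of the lower
central series, and put $N'=N^+/G_k^+$. It remains to choose the lattices so
that the map $N^+\to N'\times\prod N_j$ is injective.

Let $B\colon A^{\otimes k}\to\fg$ and $B_j\colon A^{\otimes k}\to\ff_j$ be
given by $k$-fold brackets. In $\fg^+$, the coordinates in $\fg$ and in
$\ff_j$ have the same image in $A/A_j$. So every element of $\fg_k^+$ has
the form $(B\tau,B_1\tau,\dots,B_s\tau)$.

We claim that $\bigcap_j\ker B_j\subset\ker B$. Let $\Pi$ be the
endomorphism of $A^{\otimes k}$ given by the $k$-fold bracket in the tensor
algebra. The Dynkin--Specht--Wever identity $\Pi^2=k\Pi$ gives $B\Pi=kB$. If
all $B_j\tau$ vanish, then $\Pi\tau$ has image zero in every
$(A/A_j)^{\otimes k}$. By Lemma~\ref{lem:tensor}, $B\Pi\tau\in\fg_\bH=0$,
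which proves the claim.

Hence $B=\sum\theta_jB_j$, with rational linear maps $\theta_j$ from the
$k$-th term of $\ff_j$ to the $k$-th term of $\fg$. Applying a dilation of
$F_j$ to any rational lattice, we choose $\Lambda'_j$ so that $\theta_j$
sends logarithms of lattice elements to logarithms of elements of $\Lambda$.
Two points of $N^+$ with the same image in $N'$ differ by a central element
$(z,z_1,\dots,z_s)\in G_k^+$. If they also have the same image in every
$N_j$, then $z_j\in\Lambda_j'$ for all $j$. So $z\in\Lambda$, and the points
are equal.
\end{proof}

\subsection{End of the proof}
Iterating Lemma~\ref{lem:lower}, we find that $\CZ_\bH(Y)$ is a
$\Z^d$-factor of a joining of an $(s-1)$-step nilsystem with systems on each
of which some $H_j$ is trivial. Form the relative product of this joining
with $Y$ over $\CZ_\bH(Y)$, and let $Y'$ be a typical ergodic component. The
ergodic components of an $(s-1)$-step nilsystem are $(s-1)$-step nilsystems,
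and so have order $s-1$. Hence $\CZ_\bH(Y)\subset\CW_\bH(Y')$.\qed

\section{Non-ergodic systems and additional transformations}
\label{sec:general}
We prove Theorem~\ref{th:general}. By the tower argument of
Section~\ref{subsec:contents}, it suffices to treat one family $\bH$, and to
find an extension in which $\CZ_{\bH,R_1,\dots,R_r}(X)$ is contained in the
right side of the stated identity.

\subsection{The case $r=0$}
Let $\mu=\int\mu_\omega\,dP(\omega)$ be the ergodic decomposition. We code
the $s+1$ factors occurring in $(\mathrm P_\bH)$ by stationary processes.
For each $\omega$ this gives an invariant measure on
$X\times\prod_{j=0}^s[0,1]^\Gamma$ such that:
\begin{itemize}
\item its marginal on $X$ is $\mu_\omega$;
\item the process of index $0$ has order $s-1$, and the process of index
$j\geq1$ is $H_j$-invariant;
\item $\CZ_\bH(X,\mu_\omega)$ is measurable with respect to these processes.
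\end{itemize}
By (B3), a box factor is generated by the dual functions
$\E(\prod_{\epsilon\neq\zero}f_\epsilon(x_\epsilon)\mid x_\zero)$, with the
$f_\epsilon$ in a fixed countable generating algebra. These are iterated
$L^2$-limits of averages which do not depend on the measure. So the three
conditions are Borel in $\omega$ and in the measure, and the dual functions
for $\mu$ restrict to those for almost every $\mu_\omega$.

Choose the measures measurably by the Jankov--von Neumann theorem, and
integrate. In the resulting extension, $\CZ_\bH(X)$ is measurable with
respect to the processes and the invariant function $\omega$. The process of
index $0$ still has order $s-1$, because the $2^s$-th power of a box
seminorm is the integral of its values for the measures being averaged. This
is the required extension.

\subsection{The general case}
Here we use Host's construction~\cite{H}. Let $X^*$ be the cube of $X$ for
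$R_1,\dots,R_r$. Let $\Gamma$ act diagonally and $R_i$ on the lower
$i$-face. The coordinate $x_\zero$ makes $X^*$ an extension of $X$. Each
other coordinate is invariant under some $R_i$.

The cube of $X$ for $(\bH,R_1,\dots,R_r)$ is the $\bH$-cube of $X^*$. By
(B3), in this cube the copy of $X^*$ at the origin is independent of the
other copies over $\CZ_\bH(X^*)$. A set of $\CZ_{\bH,R_1,\dots,R_r}(X)$
agrees with an event depending on the other copies and on the coordinates
$x_\epsilon$, $\epsilon\neq\zero$, of the first copy. Conditioning on the
first copy gives
$$
 \CZ_{\bH,R_1,\dots,R_r}(X)\subset
 \CZ_\bH(X^*)\vee\CI(R_1)\vee\dots\vee\CI(R_r)\ .
$$

By the case $r=0$ there is a $\Gamma$-extension $\pi\colon X'\to X^*$ with
$\CZ_\bH(X^*)\subset\CW_\bH(X')$. We extend it to the larger group, as
in~\cite{A1}. Consider the families $(x_m)_{m\in\Z^r}$ of points of $X'$
with $\pi(x_m)=R^m\pi(x_0)$, the coordinates being conditionally independent
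over $X^*$. Let $\Gamma$ act diagonally and $\Z^r$ by shifts. This is a
$(\Gamma\times\Z^r)$-extension of $X^*$ which has $X'$ as a $\Gamma$-factor.
So its $\sigma$-algebra $\CW_\bH$ contains $\CZ_\bH(X^*)$.\qed

\end{document}
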